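\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Every knot is a billiard knot, by Pythagoras' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Koseleff and Pecker that all knots and links occur as billiard trajectories in convex right prisms. It needs neither braids nor Diophantine approximation.

\medskip\noindent
{\bf Keywords:} billiard knots, star polygons, grid diagrams, petal diagrams
\end{abstract}

\section{Introduction}

A billiard link in a polyhedron is a link whose components are periodic paths of a ball, reflected at interior points of the faces. Jones and Przytycki \cite{JP} studied these links and showed that a cube does not carry all knot types. Lamm and Obermeyer \cite{LO} showed the same for a circular cylinder. Jones and Przytycki conjectured that all knot types appear if one may choose the convex polyhedron, and Koseleff and Pecker \cite{KP} proved this in the following form.

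\medskip\noindent
{\bf Theorem \ref{main}.}
{\em Any knot or link is isotopic to a billiard knot or link in a convex right prism.}

\medskip
Their proof has three steps. Manturov's theorem on quasitoric braids \cite{M} provides a diagram drawn on a star polygon (see \cite{T} for recent results on such diagrams). An argument with algebraically independent parameters makes the arc lengths of all the crossings rationally independent. Kronecker's density theorem then yields a suitable number of vertical oscillations, with no bound on that number. The only other proof we know is due to Pecker \cite{P}. It follows the same plan with elliptic functions in the second step, and gives more: one elliptic cylinder carries all links.

We prove Theorem \ref{main} without any of these tools. From \cite{KP} we keep the idea of perturbing a star, and from \cite{JP,LO,KP} the sawtooth height function. The new point is to let the ball touch the floor exactly once on each side of the star, at the point nearest to the centre. If the side is at distance $p$ from the centre, the height of the ball over a crossing $X$ is then proportional to $\sqrt{|X|^2-p^2}$. So the side nearer to the centre passes over, and we only have to choose one number for each side.

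In Section \ref{stars} we turn a grid diagram into a star diagram whose crossings are all determined by an ordering of the sides. In Section \ref{moving} we move the sides away from the centre according to this ordering. In Section \ref{end} we compare the heights.

\section{Every link has a layered star diagram}\label{stars}

Links are tame, and a knot is a link with one component. We identify the horizontal $xy$-plane with $\mathbf C$.

Given integers $N>2q>0$, put
\[
\alpha=\pi q/N,\qquad T=\tan\alpha .
\]
The \emph{star} $\{N/q\}$ has vertices $V_k=e^{2\pi ik/N}/\cos\alpha$ and oriented sides $[V_k,V_{k+q}]$, for $k$ modulo $N$. It consists of $\gcd(N,q)$ closed polygons, each turning $q/\gcd(N,q)$ times around the origin. Each side has length $2T$, subtends the angle $2\alpha$, and touches the unit circle at its midpoint. The sides lie on distinct tangents to this circle, so all crossings are transverse double points.

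\begin{definition}
A link diagram drawn on $\{N/q\}$ is \emph{layered} if the sides can be given distinct \emph{ranks} $1,\dots,N$ so that, at every crossing, the side of smaller rank passes over.
\end{definition}

We start from a \emph{grid diagram} \cite{C,D}. This is a link diagram made of $m$ vertical segments, the columns, and $m$ horizontal segments, the rows, such that no two segments are collinear and the columns pass over the rows. Every link has one. Indeed, in any diagram we can turn each crossing until its upper strand is vertical and its lower strand horizontal, approximate the remaining arcs by staircases, and shift collinear segments slightly. The link type does not change if we move the columns, or the rows, while keeping their order.

\begin{theorem}\label{layered}
Every link $L$ has a layered diagram on a star $\{N/q\}$ with $N>16q^2$.
\end{theorem}

\begin{proof}
Let $L$ have $\mu$ components. Draw an oriented grid diagram of $L$ in the $xz$-plane, viewed from $y=-\infty$, with its rows at heights $-1,\dots,-m$. Take
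\[
q=\mu m,\qquad N=16q^2+\mu .
\]
The star $\{N/q\}$ consists of $\mu$ polygons, each making $m$ turns, which we count from the positive $x$-axis. Assign one polygon to each component of $L$.

Divide the half $y<0$ of the circumscribed circle into $m$ equal open arcs, and match them with the columns from left to right. Since $2\alpha<\pi/m$, each polygon has a vertex in each arc on each of its turns. If a component of $L$ runs through the columns $v_1,\dots,v_d$ in this order, mark on the $s$-th turn of its polygon a vertex in the arc of $v_s$, for $s=1,\dots,d$. The marked vertices are then ordered like the columns in two ways: along each polygon, and from left to right.

Move each column horizontally onto the vertical line through its marked vertex, and replace each row by the horizontal chord joining the new positions of its ends. The columns lie on the front half of a circular cylinder and the chords lie inside it. Seen from $y=-\infty$, the columns therefore still pass over the rows, and the resulting link $L_0$ is isotopic to $L$.

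Write the chord at height $-j$ as $(c_j(t),-j)$, $0\le t\le1$, with $c_j$ affine and following the orientation. Then $c_j(0)$ and $c_j(1)$ are consecutive marked vertices of one polygon. Let $\gamma_j:[0,1]\to\mathbf C$ be a piecewise affine parametrization of the part of this polygon going from the first to the second. For $0\le u\le1$, let $L_u$ consist of the arcs
\[
t\longmapsto\bigl((1-u)\,c_j(t)+u\,\gamma_j(t),\ -j-ut/2\bigr),\qquad j=1,\dots,m,
\]
with their ends joined by vertical segments at the marked vertices.

These arcs lie in disjoint horizontal slabs. Each is simple, being a chord if $u=0$ and strictly descending if $u>0$. No interior point of an arc projects to a marked vertex: for $u<1$ its projection is strictly inside the circumscribed circle, and for $u=1$ this holds by the choice of $\gamma_j$. Hence the $L_u$ form a continuous family of embedded polygonal links, and $L_1$ is isotopic to $L$.

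The link $L_1$ projects onto the star. Its vertical segments project to vertices and take no part in the crossings. Rank the sides of $\gamma_1$ in order of travel, then those of $\gamma_2$, and so on. The height decreases as the rank increases, so the diagram is layered.
\end{proof}

\begin{remark}
For knots, layered diagrams on the stars $\{(2q+1)/q\}$ are already known: they are the star form \cite{E1} of the petal diagrams of Adams et al.\ \cite{A}. The position $L_0$ is the one used by Huh and Oh \cite{HO} to bound stick numbers. Sending all the rows around an axis in the same direction is borrowed from the usual passage from a grid diagram to a closed braid \cite{C,D}.
\end{remark}

\section{Moving the sides}\label{moving}

The following stability property was observed in \cite{KP}. We include its proof.

\begin{lemma}\label{mirrors}
If $\mathcal P$ is obtained by moving the vertices of $\{N/q\}$ sufficiently little, then its polygons are billiard trajectories in one convex $N$-gon $D$.
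\end{lemma}

\begin{proof}
Draw the external angle bisector at each vertex. For the star, these lines are tangent to the circumscribed circle. They bound a regular $N$-gon, and the $V_k$ are the midpoints of its edges. The bisectors vary continuously with the vertices. So those of $\mathcal P$ bound a convex $N$-gon $D$, with one vertex of $\mathcal P$ interior to each edge. By convexity the rest of $\mathcal P$ lies in the interior of $D$, and the law of reflection holds by the choice of the edges.
\end{proof}

The \emph{foot} of a side is the orthogonal projection of the origin on the line containing it. In the star the feet are the midpoints of the sides, so they are equally spaced along each polygon. We can prescribe their distances to the origin and keep them equally spaced.

\begin{proposition}\label{feet}
Let the sides of $\{N/q\}$ be ranked $1,\dots,N$. For small $\eps>0$ there is a union of polygons $\mathcal P_\eps$, whose vertices tend to those of the star as $\eps\to0$, with the following properties.
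\begin{enumerate}
\item[(a)] The foot $F$ of the side of rank $r$ is interior to that side, and $|F|^2=1+r\eps$.
\item[(b)] The feet cut each polygon into arcs of equal length $2h$. The number $h$ may depend on the polygon, and $T^2\le h^2\le T^2(1+N\eps)$.
\item[(c)] No vertex is the midpoint of one of these arcs.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat each polygon separately. Index its sides by $k$ modulo $n$ in order of travel, and put $p_k=\sqrt{1+r_k\eps}$, where $r_k$ is the rank of the $k$-th side. For $h>0$ let
\[
\alpha_k=\arctan\frac{2h}{p_k+p_{k+1}} .
\]
All the $\alpha_k$ are at most $\alpha$ when $h=T$, and at least $\alpha$ when $h=T\sqrt{1+N\eps}$. We can therefore fix $h$ between these two values so that $\alpha_1+\dots+\alpha_n=n\alpha$.

Let $e^{i\theta_1}$ be the midpoint of the first side, and put $\theta_{k+1}=\theta_k+2\alpha_k$. Since $2n\alpha$ is a multiple of $2\pi$, the line
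\[
\ell_k=\{(p_k+is)\,e^{i\theta_k}:\ s\in\mathbf R\}
\]
depends only on $k$ modulo $n$. The new polygon is the one with vertices $\ell_k\cap\ell_{k+1}$, and its feet are the points $p_ke^{i\theta_k}$. As $\eps\to0$ we have $p_k\to1$, $h\to T$ and $\alpha_k\to\alpha$, so the new polygon tends to the old one. This gives (a).

Write the vertex $\ell_k\cap\ell_{k+1}$ as $(p_k+ia)e^{i\theta_k}=(p_{k+1}-ib)e^{i\theta_{k+1}}$. The numbers $a$ and $b$ are close to $T$, hence positive, and they are the distances from this vertex to the two neighbouring feet. The imaginary and real parts of $(p_k+ia)e^{-i\alpha_k}=(p_{k+1}-ib)e^{i\alpha_k}$ give
\[
a+b=(p_k+p_{k+1})\tan\alpha_k=2h,\qquad
a-b=(p_{k+1}-p_k)\cot\alpha_k\ne0 .
\]
These are (b) and (c).
\end{proof}

\section{Proof of the theorem}\label{end}

\begin{theorem}[Koseleff--Pecker]\label{main}
Any knot or link is isotopic to a billiard knot or link in a convex right prism.
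\end{theorem}

\begin{proof}
Take a layered diagram of the link on $\{N/q\}$ with $N>16q^2$, by Theorem \ref{layered}. Since $\tan x\le4x/\pi$ on $[0,\pi/4]$, we have $T\le 4q/N$, and so
\begin{equation}\label{small}
NT^2<1 .
\end{equation}
Let $\mathcal P_\eps$ be given by Proposition \ref{feet}. For $\eps$ small enough, Lemma \ref{mirrors} provides a convex polygon $D$, and $\mathcal P_\eps$ is isotopic to the star in the plane, with the same pairs of sides crossing. Moreover each crossing is at distance less than $T$ from the feet of its two sides, because this strict inequality holds in the star.

Lift each point of $\mathcal P_\eps$ to the height
\[
z=\frac1h\cdot(\text{distance along its polygon to the nearest foot}).
\]
By (b), this height goes back and forth between $0$ and $1$, with slope $\pm1/h$ in the arc length of the polygon. By (a) and (c), it is neither $0$ nor $1$ at a vertex. So the lift meets the boundary of the prism $D\times[0,1]$ only at interior points of faces. At the floor and the ceiling, its vertical velocity is reversed and its horizontal velocity is unchanged. At a wall, its horizontal velocity is reflected and its vertical velocity is unchanged. Thus each polygon lifts to a periodic billiard trajectory in the prism.

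Let $X$ be a crossing of two sides of ranks $r<r'$. Denote by $F,F'$ their feet, by $h,h'$ the constants of their polygons, and by $z,z'$ the heights of their lifts over $X$. As $|X-F|<T\le h$, the nearest foot along the first strand is $F$, and $|X-F|=hz$. Likewise $|X-F'|=h'z'$. Pythagoras' theorem gives
\begin{equation}\label{pyth}
1+r\eps+h^2z^2=|X|^2=1+r'\eps+h'^2z'^2 .
\end{equation}
Using (b), $z\le1$ and \eqref{small}, we deduce
\[
\eps\le h^2z^2-h'^2z'^2\le T^2(z^2-z'^2)+NT^2\eps<T^2(z^2-z'^2)+\eps .
\]
Hence $z>z'$. The lift therefore has no double point, and at each crossing the side of smaller rank passes over. Its diagram is the layered diagram we started from.
\end{proof}

\begin{remark}
The prism has $N$ walls and the link has exactly $3N$ reflections: $N$ on the walls, $N$ on the floor and $N$ on the ceiling. For a link with $\mu$ components and a grid diagram with $m$ columns, we took $N=16\mu^2m^2+\mu$.

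For a knot we have $h=h'$, and \eqref{pyth} gives $z>z'$ at once. Condition \eqref{small} is then unnecessary, and any layered star diagram can be used. For example, give the sides of the pentagram $\{5/2\}$ the ranks $1,3,5,2,4$ in order of travel. The $k$-th side passes over the $(k+2)$-th for exactly one value of $k$. So four of the five crossings of this closed two-strand braid have the same sign, and we obtain a trefoil in a pentagonal prism. More generally, a nontrivial knot of crossing number $c$ has a petal diagram with at most $2c-1$ petals \cite{E2}. Its star form gives a billiard knot with at most $6c-3$ reflections.
\end{remark}

\end{document}
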